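\documentclass[12pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\dd{\hbox{-}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhw}{\operatorname{fhw}}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent\parbox{\textwidth}{(\thetbox) {\em #1}}\par\medskip}

\title[Near-optimal separators for fractional hypertree width]{Finding near-optimal separators and a $(3+\eps)$-approximation of fractional hypertree width}
\author{Claude}
\date{Autonomous unpublished manuscript}

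\begin{document}

\begin{abstract}
	The {\em fractional cover number} $\rho^*(S)$ of a set $S$ of vertices in a hypergraph is the least total weight that can be put on the edges so that each vertex of $S$ receives weight at least one.
	A hypergraph has {\em fractional hypertree width} at most $w$ if it has a tree decomposition in which every bag has fractional cover number at most $w$.
	For fixed $w$, the best published polynomial-time algorithm finds a decomposition of width $O(w\log^2 w)$.
	We find one of width $(3+\eps)w$, in time $(n+m)^{O(w/\eps^2)}$ for a hypergraph with $n$ vertices and $m$ edges.

	The main step is an approximation scheme for separators: if two vertices can be separated by a set $S$ with $\rho^*(S)\le w$, then within the same time bound we separate them by a set $S'$ with $\rho^*(S')\le(1+\eps)w$.
	We also show that the exact separator problem is NP-hard, and that, unless $\mathrm{P}=\mathrm{NP}$, the width itself has no such scheme.
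\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

We write $[t]$ for $\{1,\dots,t\}$.
All hypergraphs are finite and non-empty, their edges are non-empty, and each of their vertices belongs to an edge.
Let $H$ be a hypergraph with $n$ vertices and $m$ edges.
Its {\em primal graph} is the graph on $V(H)$ in which two vertices are adjacent when some edge of $H$ contains both.
A set $S\subseteq V(H)\setminus\{u,v\}$ is a {\em $u\dd v$ separator} if it meets every path from $u$ to $v$ in the primal graph.

For $y\colon E(H)\to\mathbb R_{\ge 0}$ and $v\in V(H)$, let $y[v]=\sum_{e\ni v}y(e)$.
We call $y$ a {\em fractional cover} of $S\subseteq V(H)$ if $y[v]\ge 1$ for all $v\in S$.
The {\em weight} of $y$ is $\sum_e y(e)$, and $\rho^*(S)$ is the minimum weight of a fractional cover of $S$.
A {\em tree decomposition} $(T,\beta)$ of a graph or hypergraph consists of a tree $T$ and a set of vertices $\beta(d)$, called a {\em bag}, for each node $d$ of $T$, such that every edge is contained in a bag and, for every vertex $v$, the nodes whose bags contain $v$ form a non-empty subtree $T_v$.
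The {\em width} of a tree decomposition of $H$ is $\max_d\rho^*(\beta(d))$, and the {\em fractional hypertree width} $\fhw(H)$ is the minimum possible width.
Allowing only integral covers gives the {\em generalized hypertree width}.

Fractional hypertree width was introduced by Grohe and Marx \cite{GM}, who showed that a constraint satisfaction instance can be solved in polynomial time when a decomposition of bounded width is supplied.
The width appears in the exponent of the running time, so one wants a decomposition that is close to optimal.
Deciding whether $\fhw(H)\le 2$ is NP-hard, and the same holds for generalized hypertree width \cite{FGP,GLPR}.
If the generalized hypertree width is at most a fixed $w$, then a decomposition with integral covers of weight at most $3w+1$ can be found in polynomial time \cite{AGG,GLS}.
For fractional hypertree width, Marx \cite{Marx} obtained width $O(w^3)$, and the best published bound is the following.

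\begin{theorem}[Korchemna, Lokshtanov, Saurabh, Surianarayanan, Xue \cite{KLSSX}]
\label{thm:previous}
	Given $H$ and $w$, in time $n^{\lfloor w\rfloor}(n+m)^{O(1)}$ one can find a tree decomposition of $H$ of width $O(w\log^2w)$ or conclude that $\fhw(H)>w$.
\end{theorem}

Better ratios are known under restrictions, for instance when the intersections of edges are bounded \cite{GLPR}.
These results leave open whether the ratio $3$ of the integral case can be approached for fractional covers in arbitrary hypergraphs.
We prove that it can.

\begin{restatable}{theorem}{main}
\label{thm:main}
	There is a deterministic algorithm that, given a hypergraph $H$ and rationals $w\ge 1$ and $0<\eps\le 1$, runs in time $(n+m)^{O(w/\eps^2)}$ and either finds a tree decomposition of $H$ of width at most $(3+\eps)w$ or correctly reports that $\fhw(H)>w$.
\end{restatable}

Like the algorithms of \cite{KLSSX,Marx}, ours follows the scheme of Robertson and Seymour \cite{RS}, which builds a decomposition out of balanced separators.
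That scheme costs a factor of $3$ even when the separators are optimal.
Our contribution is to find the separators with an arbitrarily small loss.

To state this, we define the {\em list fractional cutset problem}.
An {\em instance} consists of a hypergraph $H$, sets $W,L_0,L_1,L_2,L_3\subseteq V(H)$, and rationals $w,r\ge 1$.
For $\lambda\ge 1$, a {\em $\lambda$-solution} is a partition $(X_0,X_1,X_2,X_3)$ of $V(H)$, with empty parts allowed, such that
\begin{itemize}
	\item $X_i\subseteq L_i$ for $0\le i\le 3$,
	\item no edge of $H$ meets two of $X_1,X_2,X_3$, and
	\item $\rho^*(X_0)\le\lambda w$, and $\rho^*(W\cap X_i)\le\lambda r$ for $i\in[3]$.
\end{itemize}
Here $X_0$ is the cutset, and the bound $r$ says how evenly it must divide $W$.

\begin{restatable}{theorem}{listcutset}
\label{thm:list}
	There is a deterministic algorithm that, given an instance of the list fractional cutset problem and a rational $0<\delta\le 1$, runs in time $(n+m)^{O((w+r)/\delta^2)}$ and either finds a $(1+\delta)$-solution or correctly reports that there is no $1$-solution.
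\end{restatable}

\begin{restatable}{corollary}{separator}
\label{cor:separator}
	Given a hypergraph $H$, distinct vertices $u,v$, and rationals $w\ge 1$ and $0<\eps\le 1$, in time $(n+m)^{O(w/\eps^2)}$ one can either find a $u\dd v$ separator $S$ with $\rho^*(S)\le(1+\eps)w$ or conclude that there is none with $\rho^*(S)\le w$.
\end{restatable}

For comparison, the separators of \cite{KLSSX} come from rounding a linear program, at the cost of a logarithmic factor.
Dallard, Fomin, Golovach, Korhonen, and Milani\v{c} \cite{DFGKM} lose a factor of $2$ by rounding, in the related problem where separators are measured by their independence number.

The proof of Theorem \ref{thm:list} uses no rounding, and has two ingredients.
First, we keep an estimate of the unknown cutset $X_0$ and correct it whenever we are shown a vertex of $X_0$ that it misses.
With multiplicative updates, as in Littlestone's Winnow algorithm \cite{Littlestone}, only $O(w\delta^{-2}\log m)$ corrections can occur.
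We branch over the possible corrections, much as B\u{a}doiu, Har-Peled, and Indyk \cite{BHI} do for clustering.
The difficulty is that a wrong estimate only gives us a path that meets $X_0$.
Trying every vertex of every such path takes quasi-polynomial time.

The second ingredient locates $X_0$ on these paths, and its idea is taken from the algorithm of Chudnovsky and Maier \cite{CM} for separators with independence number two.
They use that a maximal stable set of a separator dominates the separator, so a connected set grown among its non-neighbors stays on one side.
Moreover, any other such stable set with no neighbor in the grown set can take over this role, and so the history of the growth need not be remembered \cite[Observation 5.1 and Lemma 5.2]{CM}.
We grow sets along our paths in such a way that a single stable set of $X_0$ tells us where to stop on all of them.
After guessing its at most $w$ vertices, we are left with a constant number of choices per correction.

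Our remaining results are lower bounds.
The first shows that the factor $1+\eps$ cannot be removed from Corollary \ref{cor:separator}, unless $\mathrm{P}=\mathrm{NP}$.

\begin{restatable}{proposition}{exacthard}
\label{pro:exact}
	Given a hypergraph $H$, vertices $u,v$, and a rational $w\le 3$, it is NP-hard to decide whether some $u\dd v$ separator $S$ satisfies $\rho^*(S)\le w$.
\end{restatable}

The second adds a gap to the hardness theorem of \cite{FGP,GLPR}.

\begin{restatable}{proposition}{gaphard}
\label{pro:gap}
	It is NP-hard to distinguish hypergraphs with $\fhw(H)\le 2$ from hypergraphs with $\fhw(H)\ge 9/4$.
\end{restatable}

Thus, if $\mathrm{P}\ne\mathrm{NP}$, the infimum of the ratios achievable in polynomial time for every fixed width lies between $9/8$ and $3$.
We do not determine its value.

Finally, root a tree decomposition $(T,\beta)$ and equip each bag $\beta(d)$ with a fractional cover $y_d$.
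The {\em special condition} of \cite{GM} requires that if $y_d[v]\ge 1$ and $v$ is in the bag of a descendant of $d$, then $v\in\beta(d)$.
For integral covers, this condition makes bounded width recognizable in polynomial time \cite{GLS}.
Fischl, Gottlob, and Pichler \cite{FGP} asked whether it has the same effect for fractional covers.
Unless $\mathrm{P}=\mathrm{NP}$, it does not.

\begin{restatable}{corollary}{specialhard}
\label{cor:special}
	For every fixed $w$ with $2<w<9/4$, it is NP-hard to decide whether a hypergraph has a rooted tree decomposition, with fractional covers of weight at most $w$, that satisfies the special condition.
\end{restatable}

\subsection{Outline of the paper}

Section \ref{sec:definitions} fixes notation.
Section \ref{sec:structure} contains the two ingredients described above and a lemma on balanced separators.
We prove Theorem \ref{thm:list} and Corollary \ref{cor:separator} in Section \ref{sec:cutset}, and Theorem \ref{thm:main} in Section \ref{sec:decomposition}.
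The lower bounds are in Section \ref{sec:hardness}.

\section{Definitions}
\label{sec:definitions}

Throughout, $G$ is the primal graph of $H$, and graph terminology refers to $G$.
We identify a set of vertices with the subgraph that it induces.
For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all vertices with a neighbor in $X$.
We put $N(X)=N[X]\setminus X$ and $M(X)=V(G)\setminus N[X]$.
Note that $X\subseteq M(Y)$ if and only if $Y\subseteq M(X)$.
The maximum size of a stable subset of $X$ is $\alpha(X)$.
A path is ordered from its first vertex to its last, and it may consist of one vertex.

The function $\rho^*$ is monotone, and $\rho^*(X\cup Y)\le\rho^*(X)+\rho^*(Y)$.
A {\em packing} in $S$ is an assignment of non-negative weights to the vertices of $S$ such that each edge contains total weight at most $1$.
By double counting, the total weight of a packing in $S$ is at most $\rho^*(S)$.

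For non-empty $X\subseteq V(H)$, let $H[X]$ be the hypergraph on $X$ whose edges are the non-empty sets $e\cap X$ with $e\in E(H)$.
Its primal graph is $G[X]$, and each subset of $X$ has the same value of $\rho^*$ in $H[X]$ as in $H$.

We use the {\em Helly property}: pairwise intersecting subtrees of a tree have a common node.
It implies that every clique lies in a bag, so $G$ and $H$ have the same tree decompositions.
Our running times suppress a factor polynomial in the encoding length of the rational parameters.

\section{The structure of separators with small fractional covers}
\label{sec:structure}

Giving weight $1$ to each vertex of a stable set yields a packing, and so we have the following.

\begin{observation}
\label{obs:alpha}
	Every $S\subseteq V(H)$ satisfies $\alpha(S)\le\rho^*(S)$.
\end{observation}

The next lemma is the form in which we use the idea of \cite{CM}.
It recovers the points at which arbitrarily many paths enter $S$ from at most $\alpha(S)$ of these points.

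\begin{lemma}
\label{lem:stable}
	Let $S\subseteq V(G)$ and let $P_1,\dots,P_t$ be paths that meet $S$.
	Let $s_j$ be the first vertex of $P_j$ in $S$, and let $C_j$ be the set of vertices of $P_j$ before $s_j$.
	Suppose that $s_k\in M(C_j)$ whenever $j<k$.
	Then there is a set $J\subseteq[t]$ with $|J|\le\alpha(S)$ such that, for every $j\in[t]\setminus J$, the vertex $s_j$ is the first vertex of $P_j$ in $N[I_j]$, where $I_j=\{s_k\mid k\in J,\ k>j\}$.
\end{lemma}

\begin{proof}
	Consider the indices in the order $t,t-1,\dots,1$, and put $j$ into $J$ exactly when $s_j\notin N[I_j]$.
	This is well defined, since $I_j$ depends only on larger indices.
	The vertices $s_j$ with $j\in J$ are distinct and pairwise non-adjacent, so $|J|\le\alpha(S)$.
	If $j\notin J$, then $s_j\in N[I_j]$.
	Also $I_j\subseteq M(C_j)$ by hypothesis, and hence $C_j\subseteq M(I_j)$.
	So no earlier vertex of $P_j$ is in $N[I_j]$.
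\end{proof}

We now define the estimates.
Fix $0<\delta\le 1$.
For a sequence $\sigma=(v_1,\dots,v_t)$ of vertices, with repetitions allowed, let $c_\sigma(e)$ be the number of indices $i$ with $v_i\in e$.
For $q\ge 1$, define
\[
	\Phi(\sigma)=\sum_{e\in E(H)}(1+\delta)^{c_\sigma(e)},\qquad
	p_\sigma(e)=\frac{(1+\delta)^{c_\sigma(e)}}{\Phi(\sigma)},
\]
\[
	F(\sigma,q)=\{v\in V(H)\mid (1+\delta)q\cdot p_\sigma[v]\ge 1\}.
\]
We say that $\sigma$ is a {\em $q$-correction sequence for $S$} if $v_i\in S\setminus F((v_1,\dots,v_{i-1}),q)$ for every $i\in[t]$.
The following is the standard mistake bound for multiplicative updates \cite{AHK,Littlestone}, stated for fractional covers.

\begin{lemma}
\label{lem:corrections}
	Let $q\ge 1$.
	\begin{enumerate}[(a)]
		\item Every sequence $\sigma$ satisfies $\rho^*(F(\sigma,q))\le(1+\delta)q$.
		\item If $\rho^*(S)\le q$, then every $q$-correction sequence for $S$ has length at most $8q\delta^{-2}\ln m$.
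	\end{enumerate}
\end{lemma}

\begin{proof}
	The function $(1+\delta)q\cdot p_\sigma$ is a fractional cover of $F(\sigma,q)$ of weight $(1+\delta)q$, which gives (a).

	For (b), let $\sigma=(v_1,\dots,v_t)$ be a $q$-correction sequence for $S$.
	The empty sequence has $\Phi=m$.
	Appending $v_i$ to $\tau=(v_1,\dots,v_{i-1})$ multiplies $\Phi$ by $1+\delta p_\tau[v_i]$, and $p_\tau[v_i]<1/((1+\delta)q)$ because $v_i\notin F(\tau,q)$.
	Therefore
	\[
		\ln\Phi(\sigma)\le\ln m+\frac tq\cdot\frac{\delta}{1+\delta}.
	\]
	Let $y$ be a fractional cover of $S$ of weight at most $q$.
	Since $\sum_e y(e)c_\sigma(e)=\sum_i y[v_i]\ge t$, some edge $e$ has $c_\sigma(e)\ge t/q$.
	Hence $\ln\Phi(\sigma)\ge(t/q)\ln(1+\delta)$.
	The two bounds give (b), because
	\[
		\ln(1+\delta)-\frac{\delta}{1+\delta}=\int_0^\delta\frac{x}{(1+x)^2}\,dx\ge\frac{\delta^2}{8}.\qedhere
	\]
\end{proof}

The last lemma of this section is a variant of the usual balanced separator lemma.
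The requirement that $X_0$ meets $C$ will guarantee that our recursion makes progress.

\begin{lemma}
\label{lem:balanced}
	Suppose that $\fhw(H)\le w$.
	Let $C\subseteq V(G)$ be non-empty and connected, and let $W=N(C)$.
	Then $N[C]$ has a partition $(X_0,X_1,X_2,X_3)$ such that $X_0\cap C\ne\emptyset$, no edge meets two of $X_1,X_2,X_3$, $\rho^*(X_0)\le w$, and $\rho^*(W\cap X_i)\le\rho^*(W)/2$ for $i\in[3]$.
\end{lemma}

\begin{proof}
	Let $(T,\beta)$ be a tree decomposition of width at most $w$.
	By splitting nodes, we may assume that $T$ has maximum degree at most $3$.
	As $C$ is connected, the nodes whose bags meet $C$ form a subtree $T'$, and $T'$ meets $T_v$ for every $v\in N[C]$.
	By the Helly property, for each edge $e$ there is a node $h(e)$ of $T'$ with $e\cap N[C]\subseteq\beta(h(e))$.

	Let $y$ be a fractional cover of $W$ of weight $\rho^*(W)$, and for each edge $e$ place the weight $y(e)$ at $h(e)$.
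	Let $d$ be a weighted centroid of $T'$, so that each component of $T'\setminus d$ carries weight at most $\rho^*(W)/2$.
	Call these components $T'_1,T'_2,T'_3$, where some may be empty.
	Let $X_0=\beta(d)\cap N[C]$.
	Then $X_0$ meets $C$ and $\rho^*(X_0)\le w$.
	For $v\in N[C]\setminus X_0$, the non-empty subtree $T_v\cap T'$ lies in exactly one $T'_i$, and we put $v$ into $X_i$.

	If an edge $e$ meets $X_i$ with $i\in[3]$, then $h(e)\in T'_i$.
	So no edge meets two of $X_1,X_2,X_3$.
	For the same reason, the restriction of $y$ to the edges with $h(e)\in T'_i$ is a fractional cover of $W\cap X_i$, and its weight is at most $\rho^*(W)/2$.
\end{proof}

\section{Finding a near-optimal separator}
\label{sec:cutset}

In the algorithm below, the sequence $\sigma_0$ defines our estimate of $X_0$.
For $i\in[3]$, the sequence $\sigma_i$ defines our estimate of $W\cap X_i$, and $A_i$ is the part of $X_i$ grown so far.
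Each round either finds a solution or corrects one of the four estimates.

\listcutset*

\begin{proof}
	We begin with the algorithm.
	Where it {\em chooses} an object, it uses a fixed deterministic rule.
	Where it {\em guesses}, it tries all possibilities, and a sequence of guesses is called a {\em run}.

	Let $R=1+\lceil 8(w+3r)\delta^{-2}\rceil\cdot\lceil\log_2m\rceil$.
	Guess a sequence $I$ of at most $w$ vertices.
	Start with empty sequences $\sigma_0,\dots,\sigma_3$ and empty sets $A_1,A_2,A_3$, and perform at most $R$ rounds of the following steps.
	\begin{enumerate}[(i)]
		\item Let $Z_0=L_0\cap F(\sigma_0,w)$, and for $i\in[3]$ let
		\[Z_i=L_i\cap\bigl(F(\sigma_i,r)\cup(V(H)\setminus W)\bigr).\]
		If every component of $G\setminus Z_0$ is contained in some $Z_i$ with $i\in[3]$, then assign each component to one such $i$, let $Y_i$ be the union of the components assigned to $i$, output $(Z_0,Y_1,Y_2,Y_3)$, and stop.
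		Otherwise, choose a component $D$ contained in none of $Z_1,Z_2,Z_3$, and choose $v_i\in D\setminus Z_i$ for each $i\in[3]$.
		These vertices need not be distinct.
		\item Guess labels $\ell_1,\ell_2,\ell_3\in\{0,1,2,3\}$.
		If $\ell_i\in\{0,i\}$ for some $i$, then choose such an $i$, append $v_i$ to $\sigma_{\ell_i}$, and end the round.
		Otherwise, add $v_i$ to $A_{\ell_i}$ for each $i\in[3]$.
		\item Now $\ell_i\in[3]\setminus\{i\}$ for each $i$, so the labels are not all equal, and $D$ meets at least two of $A_1,A_2,A_3$.
		Choose distinct $g,h\in[3]$ and a path $P$ in $D$ from $N[A_g]$ to $N[A_h]$, so that $P$ is shortest over all such choices.
		Guess one of four ways to define a vertex $s$:
		\begin{enumerate}[(a)]
			\item $s$ is the first vertex of $P$;
			\item $s$ is the last vertex of $P$;
			\item $s$ is the first term of $I$, and this term is deleted from $I$;
			\item $s$ is the first vertex of $P$ in $N[I]$.
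		\end{enumerate}
		If this does not define a vertex of $P$, then abandon the run.
		Otherwise, append $s$ to $\sigma_0$.
		In cases (c) and (d), also add to $A_g$ all vertices of $P$ before $s$.
	\end{enumerate}
	If no run produces an output, then report that there is no $1$-solution.

	\medskip
	{\em Proof of correctness:}
	\medskip

	A round has at most $4^3\cdot 4=256$ possible guesses, so there are at most $(n+1)^{\lfloor w\rfloor}256^R$ runs.
	Each takes time polynomial in $n$, $m$, and $R$, which gives the stated bound.
	Every output is a $(1+\delta)$-solution: the first two conditions hold by construction, and the third follows from Lemma \ref{lem:corrections}(a), as $Z_0\subseteq F(\sigma_0,w)$ and $W\cap Y_i\subseteq F(\sigma_i,r)$.

	Now let $(X_0,X_1,X_2,X_3)$ be a $1$-solution.
	We must show that some run produces an output.
	Consider the {\em ideal process}, which performs the same rounds, but has no sequence $I$ and consults this solution instead of guessing.
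	In step (ii), it takes $\ell_i$ with $v_i\in X_{\ell_i}$.
	In step (iii), if an end of $P$ is in $X_0$, then it selects such an end by case (a) or (b).
	Otherwise, we call the round {\em long}.
	In a long round, the process takes $s$ to be the first vertex of $P$ in $X_0$, appends it to $\sigma_0$, and adds the earlier vertices of $P$ to $A_g$.

	\sta{\label{sta:sides}
	The ideal process maintains $A_i\subseteq X_i$ for all $i\in[3]$.
	In each long round, the vertex $s$ exists, and it lies in $M(A_1\cup A_2\cup A_3)$ at the moment when $P$ is chosen.}

	Step (ii) preserves the inclusions.
	Consider step (iii) of a long round.
	Since $N[A_i]\subseteq X_i\cup X_0$ for each $i$, and neither end of $P$ is in $X_0$, the path $P$ starts in $X_g$ and ends in $X_h$.
	Its first vertex outside $X_g$ has a neighbor in $X_g$, and so belongs to $X_0$.
	Thus $s$ exists, it is an interior vertex of $P$, and all vertices added to $A_g$ lie in $X_g$.
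	Suppose that $s\in N[A_k]$ for some $k\in[3]$ when $P$ is chosen.
	If $k\ne g$, then the part of $P$ up to $s$ is a shorter choice than $P$.
	If $k=g$, then the part of $P$ from $s$ onward is.
	This contradiction proves \eqref{sta:sides}.

	\sta{\label{sta:stops}
	The ideal process produces an output within $R$ rounds.}

	A vertex appended to $\sigma_0$ lies in $X_0\cap D$.
	It is therefore in $L_0\setminus Z_0$, and so outside the current set $F(\sigma_0,w)$.
	For $i\in[3]$, a vertex appended to $\sigma_i$ lies in $X_i\setminus Z_i$.
	As $X_i\subseteq L_i$, it belongs to $W$ and is outside the current set $F(\sigma_i,r)$.
	Hence $\sigma_0$ is always a $w$-correction sequence for $X_0$, and $\sigma_i$ is always an $r$-correction sequence for $W\cap X_i$.
	By Lemma \ref{lem:corrections}(b), the four sequences have total length at most $8(w+3r)\delta^{-2}\ln m\le R-1$.
	Every round without an output lengthens one of them, which proves \eqref{sta:stops}.

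	\sta{\label{sta:run}
	Some run agrees with the ideal process in every round.}

	Let $P_1,\dots,P_t$ be the paths of the long rounds, in order, and define $s_j$ and $C_j$ as in Lemma \ref{lem:stable} with $S=X_0$.
	After the $j$th long round, $C_j$ remains a subset of $A_1\cup A_2\cup A_3$.
	So \eqref{sta:sides} gives $s_k\in M(C_j)$ whenever $j<k$.
	Let $J$ be the set provided by Lemma \ref{lem:stable}.
	By Observation \ref{obs:alpha}, $|J|\le\alpha(X_0)\le w$.

	Consider the run in which $I$ initially lists the vertices $s_j$ with $j\in J$, in increasing order of $j$.
	In the $j$th long round, it uses case (c) if $j\in J$ and case (d) otherwise.
	All its other guesses are those of the ideal process.
	Suppose that the two agree until $P_j$ is chosen.
	At that moment, $I$ lists the vertices $s_k$ with $k\in J$ and $k\ge j$.
	If $j\in J$, then case (c) selects $s_j$.
	If $j\notin J$, then the terms of $I$ form the set $I_j$, and case (d) selects $s_j$ by Lemma \ref{lem:stable}.
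	In both cases $C_j$ is added to $A_g$.
	So \eqref{sta:run} follows by induction.

	By \eqref{sta:stops} and \eqref{sta:run}, the algorithm outputs a $(1+\delta)$-solution.
\end{proof}

\separator*

\begin{proof}
	Apply Theorem \ref{thm:list} with $\delta=\eps$, $r=1$, $W=L_3=\emptyset$, and
	\[L_0=V(H)\setminus\{u,v\},\qquad L_1=V(H)\setminus\{v\},\qquad L_2=V(H)\setminus\{u\}.\]
	Every $\lambda$-solution has $u\in X_1$ and $v\in X_2$, so its part $X_0$ is a $u\dd v$ separator.
	Conversely, a $u\dd v$ separator $S$ with $\rho^*(S)\le w$ gives a $1$-solution: let $X_0=S$, let $X_1$ be the component of $G\setminus S$ containing $u$, and put the other vertices into $X_2$.
\end{proof}

\section{Finding a tree decomposition}
\label{sec:decomposition}

It remains to insert Theorem \ref{thm:list} into the recursion of \cite{RS}.

\main*

\begin{proof}
	Let $\delta=\eps/6$ and $r=w(1+\delta)/(1-\delta)$.
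	Then $1\le r\le 7w/5$ and $(1+\delta)(w+r)=2r$.

	The algorithm uses a recursive procedure.
	Its input is a non-empty connected set $C$ with $\rho^*(N(C))\le 2r$, and it returns a rooted tree decomposition of $G[N[C]]$ whose root bag contains $N(C)$.
	\begin{enumerate}[(i)]
		\item For each $c\in C$, apply Theorem \ref{thm:list} to $H[N[C]]$ with the numbers $w,r,\delta$ and the sets $W=N(C)$, $L_0=N[C]$, and $L_1=L_2=L_3=N[C]\setminus\{c\}$.
		If no application finds a solution, then report that $\fhw(H)>w$ and halt.
		\item Otherwise, let $(X_0,X_1,X_2,X_3)$ be one of the $(1+\delta)$-solutions found.
		Create a root with bag $B=W\cup X_0$.
		Call the procedure on each component $C'$ of $C\setminus X_0$, and make the roots of the resulting decompositions children of the new root.
	\end{enumerate}
	We call the procedure on each component of $G$ and join the resulting trees arbitrarily into one tree.

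	\medskip
	{\em Proof of correctness:}
	\medskip

	The initial calls have $N(C)=\emptyset$.
	The recursive calls are also legitimate:

	\sta{\label{sta:boundary}
	Every component $C'$ of $C\setminus X_0$ satisfies $N(C')\subseteq B$ and $\rho^*(N(C'))\le 2r$.}

	Being connected and disjoint from $X_0$, the set $C'$ lies in some $X_i$ with $i\in[3]$.
	Let $v\in N(C')\setminus X_0$.
	Then $v\notin C$, since $C'$ is a component of $C\setminus X_0$, and so $v\in W$.
	As $v$ has a neighbor in $X_i$, it lies in $X_i$.
	Thus $N(C')\subseteq X_0\cup(W\cap X_i)$, and $\rho^*(N(C'))\le(1+\delta)(w+r)=2r$.
	This proves \eqref{sta:boundary}.

	If $\fhw(H)\le w$, then the partition from Lemma \ref{lem:balanced} is a $1$-solution for some $c\in C$.
	So a report in step (i) is correct.

	The set $B$ and the components $C'$ partition $N[C]$.
	Each edge of $G[N[C]]$ lies in $B$ or in some $N[C']$.
	By \eqref{sta:boundary}, the decomposition returned for $C'$ shares only the vertices of $N(C')$ with the other bags, and these vertices lie both in its root bag and in $B$.
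	Hence step (ii) produces a tree decomposition.
	Since $\delta\le 1/6$, every bag satisfies
	\[
		\rho^*(B)\le 2r+(1+\delta)w=\Bigl(3+\frac{5\delta-\delta^2}{1-\delta}\Bigr)w\le(3+6\delta)w=(3+\eps)w.
	\]

	Finally, the lists force $c\in X_0$, so $X_0\cap C$ is non-empty in step (ii).
	These sets are disjoint for different calls, and so there are at most $n$ calls.
	Each applies Theorem \ref{thm:list} at most $n$ times, and the running time follows.
\end{proof}

\section{Hardness results}
\label{sec:hardness}

A formula in conjunctive normal form is {\em monotone} if each clause is {\em positive} (it has no negated variable) or {\em negative} (it has only negated variables).
We identify a clause with its non-empty set of variables.
Both of our reductions start from the following result.

\begin{theorem}[Gold; see {\cite[Problem LO2]{GJ}}]
\label{thm:sat}
	Satisfiability is NP-hard for monotone formulas with at most three variables per clause.
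\end{theorem}

\exacthard*

\begin{proof}
	Take a formula as in Theorem \ref{thm:sat}, with variable set $X$.
	We may assume that it has clauses of both signs.
	By repeating clauses, we may then assume that it has exactly $p\ge 2$ clauses of each sign.
	Let $K_1,\dots,K_p$ be the positive ones.

	Let $A=\{c_0,\dots,c_p\}\cup\{a_x\mid x\in X\}$ and $B=\{d_0,\dots,d_p\}\cup\{b_x\mid x\in X\}$.
	The hypergraph $H$ has vertex set $A\cup B\cup\{u,v\}$ and the following edges:
	\begin{itemize}
		\item the {\em left edges}, namely $\{c_1,\dots,c_p\}$ and the sets $A\setminus\{c_i,a_x\}$ with $i\in[p]$ and $x\in K_i$;
		\item the {\em right edges}, defined in the same way from $B$ and the negative clauses; and
		\item the two-element edges of the paths $u\dd a_x\dd b_x\dd v$, $u\dd c_i\dd v$, and $u\dd d_i\dd v$, for $x\in X$ and $0\le i\le p$.
	\end{itemize}
	A set $S\subseteq A\cup B$ is a $u\dd v$ separator exactly when it contains every $c_i$, every $d_i$, and at least one of $a_x,b_x$ for each $x$.
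	Let $w=2+2/p$.

	Given a satisfying assignment, let $S$ be the separator that contains $a_x$ exactly when $x$ is false, and $b_x$ exactly when $x$ is true.
	Pick a true variable $x_i\in K_i$ for each $i$.
	Put weight $1/p$ on $\{c_1,\dots,c_p\}$ and on each edge $A\setminus\{c_i,a_{x_i}\}$.
	Every vertex of $S\cap A$ lies in $p$ of these $p+1$ edges.
	Treating $S\cap B$ in the same way gives $\rho^*(S)\le w$.

	Now suppose that the formula is unsatisfiable, and let $S$ be a $u\dd v$ separator.
	Declare $x$ false if $a_x\in S$ and true otherwise.
	Some clause is violated, so $S$ contains $a_x$ for all $x$ in a positive clause, or $b_x$ for all $x$ in a negative clause.
	By symmetry, assume that $a_x\in S$ for all $x\in K_i$.
	Let $\gamma=1/(3p-1)$.
	Give weight $\gamma$ to each $a_x$ with $x\in K_i$, weight $(3-|K_i|)\gamma$ to $c_0$, weight $2\gamma$ to $c_i$, and weight $3\gamma$ to every other $c_j$.
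	These weights sum to $1+3\gamma$, and each left edge misses weight at least $3\gamma$.
	Also give weight $1/p$ to every $d_j$.
	Each right edge then contains weight $1$, and each edge of the third kind contains at most one vertex of positive weight.
	So we have a packing in $S$, and $\rho^*(S)\ge 2+3\gamma+1/p>w$.
\end{proof}

The next reduction has the same architecture as that of \cite{FGP,GLPR}: an assignment is carried along a path of bags while a repeated list of clauses is checked.
We choose the edges so that a violated clause produces a packing of weight $9/4$.

\gaphard*

\begin{proof}
	Take a formula as in Theorem \ref{thm:sat}, with variable set $X$.
	Let $K_1,\dots,K_\ell$ consist of $|X|+1$ consecutive copies of its list of clauses.
	We regard $X$ and $[\ell]$ as disjoint, and let
	\[A=\{a_z\mid z\in X\cup[\ell]\},\qquad B=\{b_z\mid z\in X\cup[\ell]\},\qquad U=\{u_1,\dots,u_{\ell+1}\}.\]
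	Let $G_0$ be the graph on $A\cup B\cup U$ in which $A\cup U$ and $B\cup U$ are cliques, and whose other edges are $a_xb_x$ for $x\in X$ and $a_tb_s$ for $1\le s\le t\le\ell$.
	For $0\le t\le\ell+1$, define the disjoint sets
	\begin{align*}
		P_t&=\{a_x\mid x\in X\}\cup\{a_s\mid s\in[\ell],\ s\ge t\}\cup\{u_s\in U\mid s\le t\},\\
		Q_t&=\{b_x\mid x\in X\}\cup\{b_s\mid s\in[\ell],\ s\le t\}\cup\{u_s\in U\mid s>t\}.
	\end{align*}
	If $t\in[\ell]$ and $K_t$ is positive, then the {\em left sets of index $t$} are the sets $P_t\setminus\{a_x\}$ with $x\in K_t$.
	Otherwise, $P_t$ is the only left set of index $t$.
	Likewise, the {\em right sets of index $t$} are the sets $Q_t\setminus\{b_x\}$ with $x\in K_t$ if $t\in[\ell]$ and $K_t$ is negative, and $Q_t$ alone otherwise.

	For $Y\subseteq V(G_0)$, write $\widehat Y=Y\times\{1,2\}$.
	The hypergraph $H$ has vertex set $V(G_0)\times\{1,2\}$.
	Its edges are the sets $\widehat Y$ for all left and right sets $Y$, and all two-element subsets of $\widehat e$ for $e\in E(G_0)$.
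	Its primal graph is thus $G_0$ with each vertex replaced by two adjacent twins.

	\sta{\label{sta:yes}
	If the formula is satisfiable, then $H$ has a tree decomposition in which each bag has the form $\widehat Y$ and lies in the union of two disjoint edges.}

	Fix a satisfying assignment, and let $O=\{a_x\mid x\text{ is false}\}\cup\{b_x\mid x\text{ is true}\}$.
	Let $Y_0=O\cup U\cup A$ and $Y_{\ell+1}=O\cup U\cup B$, and for $t\in[\ell]$ let
	\[Y_t=O\cup U\cup\{a_t,\dots,a_\ell\}\cup\{b_1,\dots,b_t\}.\]
	Each vertex of $G_0$ appears in consecutive sets of this sequence.
	The cliques $A\cup U$ and $B\cup U$ and the edges $a_xb_x$ each lie in $Y_0$ or $Y_{\ell+1}$, and the edge $a_tb_s$ lies in $Y_t$.
	So $\widehat Y_0,\dots,\widehat Y_{\ell+1}$, arranged along a path, form a tree decomposition of $H$.
	We have $Y_t\subseteq P_t\cup Q_t$ for every $t$.
	A positive clause $K_t$ contains a true variable $x$, for which $a_x\notin Y_t$, and a negative clause $K_t$ contains a false variable $x$, for which $b_x\notin Y_t$.
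	Hence $Y_t$ is covered by a left set and a right set of index $t$.
	This proves \eqref{sta:yes}.

	\sta{\label{sta:no}
	If the formula is unsatisfiable, then $\fhw(H)\ge 9/4$.}

	Let $(T,\beta)$ be a tree decomposition of $H$, and let $\beta_0(d)$ be the set of vertices of $G_0$ with both copies in $\beta(d)$.
	For every clique $Y$ of $G_0$, the set $\widehat Y$ is a clique and so lies in a bag.
	Since intersections of subtrees are connected, $(T,\beta_0)$ is a tree decomposition of $G_0$.
	Let $T'$ be a path in $T$ from a node whose $\beta_0$-bag contains $A\cup U$ to one whose $\beta_0$-bag contains $B\cup U$.
	Along $T'$, the vertices of $U$ appear everywhere, each vertex of $A$ appears on an initial segment, and each vertex of $B$ appears on a final segment.
	By the Helly property, every clique of $G_0$ lies in the bag of some node of $T'$.
	In particular, every bag on $T'$ contains $a_x$ or $b_x$, for each $x\in X$.

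	For $t\in[\ell]$, let $d_t$ be the first node of $T'$ whose bag contains $b_1,\dots,b_t$.
	The nodes $d_1,\dots,d_\ell$ occur in this order, possibly with repetitions.
	As $\{a_t,b_1,\dots,b_t\}$ is a clique, $a_t\in\beta_0(d_t)$.
	Let $\tau_t$ be the assignment in which $x$ is false exactly when $a_x\in\beta_0(d_t)$.
	Each variable changes value at most once as $t$ increases, so $\tau_t$ is constant on one of the $|X|+1$ copies of the list of clauses.
	Hence $\tau_t$ violates $K_t$ for some $t$.

	Suppose that $K_t$ is positive.
	Give weight $1$ to $b_t$, weight $1/4$ to each of $a_t$ and $u_t$, and weight $3/(4|K_t|)\ge 1/4$ to each $a_x$ with $x\in K_t$.
	All these vertices lie in $\beta_0(d_t)$.
	A right set avoids $A$ and contains only one of $b_t,u_t$, so it has weight at most $1$.
	The weight in $A\cup U$ is $5/4$, and a left set of index $s$ misses $u_t$ if $s<t$, misses $a_t$ if $s>t$, and misses some $a_x$ with $x\in K_t$ if $s=t$.
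	So every left set also has weight at most $1$.

	If $K_t$ is negative, then instead give weight $1$ to $a_t$, weight $1/4$ to each of $b_t$ and $u_{t+1}$, and weight $3/(4|K_t|)$ to each $b_x$ with $x\in K_t$.
	These vertices lie in $\beta_0(d_t)$.
	A left set avoids $B$ and contains only one of $a_t,u_{t+1}$.
	A right set of index $s$ misses $b_t$ if $s<t$, misses $u_{t+1}$ if $s>t$, and misses some $b_x$ with $x\in K_t$ if $s=t$.
	Again, every left or right set has weight at most $1$.

	In either case, divide the weight of each vertex equally between its two copies.
	No vertex of $H$ receives more than $1/2$, so the two-element edges have weight at most $1$ as well.
	We obtain a packing of total weight $9/4$ in $\beta(d_t)$, which proves \eqref{sta:no}.

	The proposition follows from \eqref{sta:yes} and \eqref{sta:no}.
\end{proof}

\specialhard*

\begin{proof}
	We use the preceding reduction.
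	If the formula is unsatisfiable, then no such decomposition exists, by \eqref{sta:no}.
	Otherwise, take the decomposition from \eqref{sta:yes} with any root, and let $\eta=(w-2)/|V(G_0)|$.
	For each bag $\widehat Y$, put weight $1-\eta$ on the two disjoint edges that cover it, and add weight $\eta$ to the edge $\{v\}\times\{1,2\}$ for each $v\in Y$.
	The total weight is at most $w$.
	The vertices that receive weight at least $1$ are exactly those of $\widehat Y$, and so the special condition holds.
\end{proof}

\section{AI Disclosure}

The proofs and the text of this paper were produced by an AI model.

\end{document}
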